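\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\sharpP}{\ensuremath{\#\mathrm P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\fall}[1]{^{\underline{#1}}}

\title[A converse to the reflection principle]{A converse to the reflection principle for walks in a Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
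We consider $k$ walkers on $\Z$ that take their steps from a fixed weighted set $S$ and have to stay strictly ordered, with or without a wall. If the reflection principle applies, the number of such walks between two given points can be read off from a determinant. We prove that for every other finite step set this number is \sharpP-hard to compute, even if $k$, the length and the end points are given in unary. In the lock step model the problem is thus tractable for $|S|\le2$ and \sharpP-hard otherwise. In the random turns model it is tractable if $S\subseteq\{-q,0,q\}$ for some $q$, and \sharpP-hard otherwise. For the lock step model without a wall we also classify the infinite step sets that are bounded below. As applications, we obtain the hardness of counting ordered Motzkin paths, ordered Poisson walks, and reverse plane partitions with bounded repetitions.
\end{abstract}

\maketitle

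\section{Introduction}

A family of $k$ ordered walkers on the line is a lattice walk in the Weyl chamber $x_1<\dots<x_k$ of type $A$. If the walkers must also stay above a wall, it is a walk in the chamber $0<x_1<\dots<x_k$ of type $B$. Following Fisher~\cite{Fi}, one distinguishes the \emph{lock step model}, in which all walkers move at each instant, from the \emph{random turns model}, in which only one does. For steps $\pm1$, both models are solved by the determinants of Karlin and McGregor~\cite{KM}, Lindstr\"om~\cite{Li} and Gessel and Viennot~\cite{GV}, or by the reflection principle of Gessel and Zeilberger~\cite{GZ}. Feierl~\cite{Fe} derived precise asymptotics in type $B$ from such exact formulas.

The reflection principle requires that a walk cannot cross a wall of the chamber without touching it. Grabiner and Magyar~\cite{GM} listed the step sets with this property, and their list is short. For other steps, the leading asymptotics for fixed $k$ are known from the work of Eichelsbacher and K\"onig~\cite{EK} and Denisov and Wachtel~\cite{DW1,DW2}, but no exact formula is available in general. The list in~\cite{GM} only shows where one particular argument stops. It does not exclude a different determinant for, say, the steps $-1,0,1$. Indeed, walkers with geometric or exponential steps can jump over one another and are nevertheless counted by a determinant~\cite{Kr,DF}.

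The purpose of this paper is to decide, for each step set, whether an efficient exact formula can exist. For fixed $k$ the walks can always be counted in polynomial time by a recurrence. What a determinant provides is a running time that is polynomial in $k$ as well, and we take this as the criterion.

Our main results are Theorems~\ref{thm:lock} and~\ref{thm:turns}. They state that, in both models and both chambers, \emph{for every finite weighted step set either the reflection argument applies, or counting the walks is \sharpP-hard}. Hence, unless all problems in \sharpP\ can be solved in polynomial time, the remaining cases admit no determinant or Pfaffian of polynomial size with efficiently computable entries. Theorem~\ref{thm:lock} also covers infinite step sets that are bounded below. There the tractable step generating functions turn out to be the M\"obius functions, up to shifting and dilating the steps. These interpolate between Bernoulli and geometric steps.

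The main obstacle is the rigidity of the problem. Dichotomy theorems for planar counting problems, such as those of Cai, Lu and Xia~\cite{CLX} and Cai, Fu and Shao~\cite{CFS}, take an arbitrary planar graph as input, and their reductions build gadgets inside that graph. Here the rules are the same at all places and times, and only the length and the end points can be chosen. The same feature separates our problem from the computation of Kostka numbers, recently shown to be \sharpP-complete in unary~\cite{X}, where the input prescribes how many walkers move at each instant.

The proofs run as follows. We look at the vacant sites, or holes, and choose end points for which almost all moves are of the simplest kind, with just $m$ exceptional ones. We then count modulo a prime $p$, with all holes in a window of $p$ sites. In this window, $p$ consecutive simple moves have total weight zero modulo $p$. A walk of length $pm$ must therefore spend exactly one exceptional move in each block of $p$ steps. Each block transports a few holes over distances that add up to a prescribed number. With suitable end points, the count becomes a weighted sum over the solutions of a numerical matching problem. Interpolation removes the weights and leaves the permanent of an arbitrary $0$--$1$ matrix.

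Several ingredients are borrowed. Reductions that use a different instance for each prime go back to Brightwell and Winkler~\cite{BW}; see also Dittmer and Pak~\cite{DP}. Numerical matching is a standard source of hardness for unary input~\cite{GJ}, and related encodings have been used for characters of the symmetric group~\cite{IPP}. The congruence behind Lemma~\ref{lem:frob} is classical in the theory of restricted Lie algebras~\cite[Chapter~V]{Ja}. The only hardness result we rely on is Valiant's theorem~\cite{Va}: computing the permanent of a $0$--$1$ matrix is \sharpP-complete.

The paper has the following structure. Section~\ref{sec:model} defines the models and settles the tractable cases. Section~\ref{sec:holes} develops the calculus of holes modulo a prime. The lock step model is treated in Section~\ref{sec:lock} and the random turns model in Section~\ref{sec:turns}. Section~\ref{sec:appl} contains applications. The matching problems from which we reduce are shown to be hard in Appendix~\ref{app}.

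\section{Ordered walks of types $A$ and $B$}\label{sec:model}

Let $w:\Z\to\Q$, $j\mapsto w_j$, be a weight function with non-empty support $S$, and set $\varphi(z)=\sum_jw_jz^j$. The weights may have either sign. In the lock step model, a step adds a vector $(j_1,\dots,j_k)$ to the current position and has weight $w_{j_1}\cdots w_{j_k}$. In the random turns model, a step selects one coordinate, adds $j$ to it, and has weight $w_j$. The step generating functions are thus
\[
\varphi(z_1)\cdots\varphi(z_k)\qquad\text{and}\qquad\varphi(z_1)+\dots+\varphi(z_k).
\]
We write $P_n^+(\bu\to\bv)$ for the total weight of the $n$-step walks from $\bu$ to $\bv$ all of whose $n+1$ positions lie in the chamber.

\begin{assumption}\label{ass}
The set $S$ is finite. In the lock step model of type $A$ we allow, more generally, any $S$ that is bounded below, provided that $w_j$ can be computed in time polynomial in $|j|$.
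\end{assumption}

In the \emph{counting problem}, the model, the type and $w$ are fixed. The input consists of $k$, $n$ and two points $\bu,\bv\in\Z^k$ of the chamber, all in unary, and the output is $P_n^+(\bu\to\bv)$. Hardness refers to polynomial time Turing reductions. For finite $S$, the problem of type $A$ reduces to that of type $B$ by a translation that puts the wall out of reach. It is therefore enough to prove hardness in type $A$.

\begin{lemma}\label{lem:residue}
Suppose that the elements of $S$ are congruent to each other modulo $q$ (lock step) or divisible by $q$ (random turns). Define $\bu'$ by $u_1'=u_1$ and $u'_{j+1}-u'_j=q\lceil(u_{j+1}-u_j)/q\rceil$. Then
\[P_n^+(\bu\to\bv)=P_n^+(\bu'\to\bv+\bu'-\bu).\]
\end{lemma}

\begin{proof}
The distances between neighbouring walkers keep their residues modulo $q$. An integer is positive if and only if it is positive after being rounded up to a multiple of $q$. The first walker is not affected. Hence the same step sequences are admissible from $\bu$ and from $\bu'$.
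\end{proof}

\begin{proposition}\label{prop:easy}
In types $A$ and $B$, the counting problem is solvable in polynomial time for the lock step model with $|S|\le2$, and for the random turns model with $S\subseteq\{-q,0,q\}$.
\end{proposition}

\begin{proof}
In the first case write $S\subseteq\{j,j+q\}$. By Lemma~\ref{lem:residue} we may assume in both cases that the $u_i$ are congruent modulo $q$. Then two walkers cannot change their order without meeting. Let $p_n(u,v)$ be the weight of the $n$-step walks of a single walker, kept positive in type $B$. Exchanging the futures of two walkers at the first meeting gives the usual sign-reversing involution. It yields $P_n^+(\bu\to\bv)=\det(p_n(u_i,v_j))$ in the first case, and
\[
\sum_nP_n^+(\bu\to\bv)\frac{t^n}{n!}=\det_{1\le i,j\le k}\Big(\sum_np_n(u_i,v_j)\frac{t^n}{n!}\Big)
\]
in the second. Both can be evaluated in polynomial time.
\end{proof}

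The next formula is of a known kind; compare~\cite{Kr,AY,DF}. We need it in the hardness proof as well, so we include the argument.

\begin{lemma}\label{lem:moebius}
Let $w_0=1$, $w_j=w_1\rho^{j-1}$ for $j\ge1$, and $w_j=0$ for $j<0$. Then, in the lock step model of type $A$,
\[
P_n^+(\bu\to\bv)=\det_{1\le i,j\le k}\Big([z^{v_j-u_i}]\,\varphi(z)^n(1-\rho z)^{j-i}\Big).
\]
\end{lemma}

\begin{proof}
Let $n=0$. The sequences $\bar u_i=u_i-i$ and $\bar v_i=v_i-i$ are weakly increasing. A non-zero entry $(i,j)$ requires $\bar v_j\le\bar u_i$ if $j>i$, and $\bar v_j>\bar u_i$ if $j<i$. If $i$ were the largest element of a non-trivial cycle $\cdots\to h\to i\to j\to\cdots$ of a contributing permutation, we would get $\bar v_j\le\bar v_i\le\bar u_h\le\bar u_i<\bar v_j$. So only the identity contributes, and the determinant is $1$ for $\bu=\bv$ and $0$ otherwise.

Now assume the formula for $n$. Let $F_i(y)$ be the $i$-th row of the matrix, with $y$ in place of $u_i$. It vanishes for large $y$ and satisfies $\sum_{h\ge0}\rho^hF_i(y+h)=F_{i+1}(y)$. We have
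\[
P_{n+1}^+(\bu\to\bv)=\sum_{y_1<\dots<y_k}\ \prod_iw_{y_i-u_i}\,\det\big(F_1(y_1),\dots,F_k(y_k)\big).
\]
Drop the conditions $y_1<y_2$, $y_2<y_3,\dots$ in this order. The terms added at the $i$-th stage have $y_i\ge y_{i+1}\ge u_{i+1}>u_i$, so that $w_{y_i-u_i}=w_{y_{i+1}-u_i}\rho^{y_i-y_{i+1}}$. Summing them over $y_i$ makes row $i$ a multiple of row $i+1$, and they contribute nothing. The unrestricted sum is the claimed determinant for $n+1$, by multilinearity.
\end{proof}

\section{Holes modulo a prime}\label{sec:holes}

Let $p$ be an odd prime and $I=\{y\in\Z:|y|<p/2\}$. We think of a subset $C\subseteq I$ as a set of \emph{holes}, and write $\|C\|$ for the sum of its elements. We work in the exterior algebra of $\Q^I$. Its basis vector $\ket C$ is the product of the vectors $\ket y$, $y\in C$, in increasing order. A linear map $G$ of $\Q^I$ induces a map $\Lambda(G)$ of this algebra.

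Let $\psi_y^*$ be left multiplication by $\ket y$, and let $\psi_y$ be its transpose. For $A=\{a_1<\dots<a_r\}$ we set
\[
\psi_A^*=\psi_{a_1}^*\cdots\psi_{a_r}^*,\qquad\psi_A=\psi_{a_r}\cdots\psi_{a_1},\qquad\Delta(A)=\prod_{i<j}(a_j-a_i).
\]
The operator $H=\sum_y\psi_{y+1}^*\psi_y$ moves one hole to the next site on its right, if that site is free, in all possible ways and without signs. We have $e^H=\Lambda(e^N)$, where $N\ket y=\ket{y+1}$ and $N$ annihilates the last site. Since $N^p=0$, the matrices $e^{\pm N}$ are $p$-integral. Congruences between $p$-integral matrices are taken entrywise modulo $p$.

An operator $Y$, acting on sets of a given size, has \emph{degree} $e$ if $\bra{C'}Y\ket C\ne0$ implies $\|C'\|-\|C\|=e$. We define
\[
W(Y)=\sum_{i=0}^{p-1}H^iYH^{p-1-i},\qquad\widetilde Y=e^{-H}Ye^H.
\]

\begin{lemma}\label{lem:frob}
Let $Y,Y_1,\dots,Y_m$ be $p$-integral operators.
\begin{enumerate}
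\item If $Y$ has degree $e$, then $-W(Y)$ is congruent to the part of $\widetilde Y$ of degree $e+p-1$.
\item We have
\[
[\varepsilon_1\cdots\varepsilon_m]\Big(H+\sum_i\varepsilon_iY_i\Big)^{pm}\equiv\sum_{\tau\in\mathfrak S_m}W(Y_{\tau(m)})\cdots W(Y_{\tau(1)}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The part in (1) is $(\operatorname{ad}H)^{p-1}Y/(p-1)!$. Now use $\binom{p-1}i\equiv(-1)^i$ and $(p-1)!\equiv-1$. For (2), observe that $H^p/p!$ is the part of degree $p$ of the $p$-integral matrix $\Lambda(e^N)$. Hence $H^p\equiv0$, and $(H+\sum\varepsilon_iY_i)^p\equiv\sum\varepsilon_iW(Y_i)$ up to terms of higher order in the $\varepsilon_i$.
\end{proof}

We shall apply this lemma to three kinds of operators. Fix $r\ge2$. The first is
\[
V_x=\psi^*_{[x-r+2,\,x+1]}\,\psi_{[x-r+1,\,x]},
\]
which shifts a block of $r$ adjacent holes ending at $x$ by one site to the right.

For the other two, we say that a hole at $y$ with $h$ holes on its left lies in \emph{gap} $y-h$. In this language, $H$ moves one hole from some gap to the next. Let $V^{(g)}$ move $r$ holes from gap $g$ to gap $g+1$, and let $E^{(g)}$ add one hole to gap $g$. The latter shifts the holes of all later gaps by one site. If $\Pi_y$ denotes the projection of $\Q^I$ onto the sites $\ge y$, then
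\begin{align}
V^{(g)}&=\sum_h\psi^*_{[x-r+2,\,x+1]}\,[\zeta^h]\Lambda\big(\zeta(1-\Pi_{x+1})+\Pi_{x+1}\big)\,\psi_{[x-r+1,\,x]},\label{eq:Vg}\\
E^{(g)}&=\sum_h(-1)^h\,\psi_x^*\,[\zeta^h]\Lambda\big(\zeta(1-\Pi_{x-1})+N\Pi_x\big),\label{eq:Eg}
\end{align}
where $x=g+r-1+h$ in~\eqref{eq:Vg} and $x=g+h$ in~\eqref{eq:Eg}. In both formulas $\zeta$ counts the holes to the left of the place of action. In~\eqref{eq:Eg} the site $x-1$ is required to be free, so that exactly one $h$ contributes. The operators $V_x$ and $V^{(g)}$ have degree $r$, while $E^{(g)}$ has degree $g+|C|$ on $\ket C$.

\begin{lemma}\label{lem:conj}
With the convention $1/j!=0$ for $j<0$, we have
\begin{align*}
\widetilde\psi_{[x-r+1,\,x]}&=\sum_{|A|=r}\frac{\Delta(A)}{\prod_{a\in A}(x-a)!}\,\psi_A,\\
\widetilde\psi^{\,*}_{[y,\,y+r-1]}&=\sum_{|B|=r}\frac{(-1)^{\|B\|-ry-\binom r2}\Delta(B)}{\prod_{b\in B}(b-y)!}\,\psi_B^*.
\end{align*}
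Moreover, $e^{-N}\Pi_ye^N=\Pi_y+Q_y$, where
\[
\bra bQ_y\ket a=\frac{(-1)^{b-y}}{(b-a)\,(b-y)!\,(y-a-1)!}\qquad\text{for }a<y\le b,
\]
and all other entries of $Q_y$ vanish.
\end{lemma}

\begin{proof}
We have $\widetilde\psi_y=\sum_a\psi_a/(y-a)!$ and $\widetilde\psi^{\,*}_y=\sum_b(-1)^{b-y}\psi_b^*/(b-y)!$. The coefficients in a product of $r$ consecutive such operators are determinants. After the displayed factorials are taken out, these are Vandermonde determinants in falling factorials. The entry $(b,a)$ of $e^{-N}\Pi_ye^N$ is $\sum_{j\ge y}(-1)^{b-j}/((b-j)!\,(j-a)!)$, and this is evaluated by $\sum_{i\le h}(-1)^i\binom ni=(-1)^h\binom{n-1}h$.
\end{proof}

In particular, $\widetilde V_x=\sum_{A,B}\omega_x(A,B)\,\psi_B^*\psi_A$, where
\begin{equation}\label{eq:omega}
\omega_x(A,B)=\frac{(-1)^{\|B\|-r(x-r+2)-\binom r2}\,\Delta(A)\Delta(B)}{\prod_{a\in A}(x-a)!\,\prod_{b\in B}(b-x+r-2)!}.
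\end{equation}

Next we explain how $V^{(g)}$ and $E^{(g)}$ arise from walks. Let $s\ge2$. Number the walkers by $g\in I$ in decreasing order of position, and identify gap $g$ with the space between walkers $g-1$ and $g$. If these walkers are at distance $G$, we say that the gap holds $\lfloor(G-1)/s\rfloor$ holes and has \emph{remainder} $G-1\bmod s$. The walkers are ordered exactly when no gap holds a negative number of holes. A step $s$ of walker $g$ moves one hole from gap $g$ to gap $g+1$.

Now single out $m$ pairwise non-adjacent \emph{special} walkers, each of which is to make one step $c$. Suppose that the initial remainders are such that these steps act on the holes as operators $Y_1,\dots,Y_m$. Let $C,C'$ be sets of holes away from the ends of $I$, and let $\bu$ realise $C$. Consider the admissible sequences of single moves that lead from $C$ to $C'$ and consist of the $m$ special steps and of steps $s$. By conservation of holes, $C$ and $C'$ determine the number of steps $s$ made by each walker. They therefore determine the end point $\bv$ and the length $n$. The number of these sequences is
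\begin{equation}\label{eq:words}
\bra{C'}\,[\varepsilon_1\cdots\varepsilon_m]\Big(H+\sum_i\varepsilon_iY_i\Big)^n\ket C.
\end{equation}
The restriction to $I$ loses nothing, because holes never move to the left.

The last lemma of this section controls which holes can be transported together. For $\nu\ge3$, put $\lambda_l=(\nu+1)^{l-1}$ for $1\le l<\nu$ and $\lambda_\nu=-\lambda_1-\dots-\lambda_{\nu-1}$. These integers are distinct and non-zero.

\begin{lemma}\label{lem:types}
There is a constant $c_\nu$ with the following property. Let $K\ge1$, $M>(\nu+1)K$ and $p>c_\nu M$. Let $z_{l,i}$, $1\le l\le\nu$, $1\le i\le m$, be integers with
\[|z_{l,i}-p/\nu-M\lambda_l|\le K,\]
and call $l$ the \emph{type} of $z_{l,i}$. Then all $z_{l,i}$ lie between $M$ and $p/2-M$, and numbers of different types are different. A subfamily whose sum differs from $p$ by at most $K$ has exactly one member of each type.
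\end{lemma}

\begin{proof}
For large $c_\nu$, all ratios $z_{l,i}/p$ are as close to $1/\nu$ as we wish. This gives the bounds and shows that the subfamily has $\nu$ members. The types are separated because $M>2K$. If $n_l$ members have type $l$, then $M|\sum n_l\lambda_l|\le(\nu+1)K<M$. Hence $\sum_{l<\nu}(n_l-n_\nu)(\nu+1)^{l-1}=0$. Since $|n_l-n_\nu|\le\nu$, all $n_l$ are equal.
\end{proof}

\section{The lock step model}\label{sec:lock}

\begin{theorem}\label{thm:lock}
Let $w$ satisfy Assumption~\ref{ass}. The counting problem for the lock step model is solvable in polynomial time if
\begin{equation}\label{eq:moebius}
\varphi(z)=z^{j}\,\frac{\alpha+\beta z^q}{1-\rho z^q}
\end{equation}
for some $j\in\Z$, $q\ge1$ and $\alpha,\beta,\rho\in\Q$. Otherwise it is \sharpP-hard. In particular, for finite $S$ and in both types, it is solvable in polynomial time if $|S|\le2$ and \sharpP-hard if $|S|\ge3$.
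\end{theorem}

A Laurent polynomial has the form~\eqref{eq:moebius} exactly when it has at most two terms. The positive part of the theorem thus follows from Proposition~\ref{prop:easy} and Lemmas~\ref{lem:residue} and~\ref{lem:moebius}.

For the rest of this section, $\varphi$ is not of the form~\eqref{eq:moebius}, and the chamber is of type $A$. After passing to a moving frame, rescaling the weights and restricting to a sublattice, we may assume that $\min S=0$, $w_0=1$ and $\gcd S=1$. Let $s$ be the smallest positive element of $S$. There are two cases.

\smallskip
\emph{Case I: $s=1$.} Put $\rho=w_2/w_1$. Let $r\ge3$ be minimal such that $\eta=w_r-w_1\rho^{r-1}\ne0$, and put $\ell=r-1$.

\emph{Case II: $s\ge2$.} Let $c$ be the smallest element of $S$ not divisible by $s$, and put $\ell=r=\lceil c/s\rceil$.
\smallskip

In both cases $\nu=2\ell\ge4$. The total weight of the walks in which at least one walker moves at every instant is
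\[
\widehat P_n(\bu\to\bv)=\sum_{j=0}^n(-1)^{n-j}\binom njP_j^+(\bu\to\bv).
\]
It can be obtained from $n+1$ instances of the counting problem. Given $m$, we call $p$ \emph{good} if it divides no numerator or denominator of $w_s$, of $\eta$ (Case~I) or of $w_c$ (Case~II), and no denominator of a weight $w_j$ with $j\le rm$. Only polynomially many primes are not good.

\begin{lemma}\label{lem:lockcong}
Let $p$ be good, and let $C,C'\subseteq I$ have equal size and satisfy $\|C'\|-\|C\|=m(p+r-1)$. In Case~II suppose that the holes and the gaps $2,\dots,2m+1$ are away from the ends of $I$. Then we can construct $\bu,\bv$, of size polynomial in $p$ and $m$, such that $\widehat P_{pm}(\bu\to\bv)$ is congruent to a known unit times
\begin{align*}
&\bra{C'}W(V)^m\ket C,\quad\text{where }V=\sum_xV_x,&&\text{in Case I},\\
&\sum_{\tau\in\mathfrak S_m}\bra{C'}W(V^{(2\tau(m))})\cdots W(V^{(2\tau(1))})\ket C&&\text{in Case II}.
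\end{align*}
\end{lemma}

\begin{proof}
\emph{Case I.} Associate with $C$ the walkers at the positions $-y$, $y\in I\setminus C$. Steps are non-negative, so a walk between two such configurations stays in $I$. Let $T$ be the matrix of one-step weights, and write $X=T-1=\sum_{d\ge1}X_d$, where $X_d$ has degree $d$. Then $X_1=w_1H$ and $\widehat P_{pm}=\bra{C'}X^{pm}\ket C$. Only the $X_d$ with $d\le m(r-1)+1$ enter this matrix element. We may therefore set $w_j=0$ for $j>rm$, which makes $X$ $p$-integral.

Let $T^\circ=1+X^\circ$ be the corresponding matrix for the weights of Lemma~\ref{lem:moebius}, with the same $w_1$ and $\rho$. Their generating function $\varphi_\circ$ satisfies $\varphi_\circ^p\equiv1$ modulo $p$ and $z^p$, and any two sites of $I$ are at distance less than $p$. So the determinants of that lemma for $n=p$ and for $n=0$ are congruent. Hence
\[(X^\circ)^p\equiv(T^\circ)^p-1\equiv0.\]

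By the choice of $r$, we have $X_d=X_d^\circ$ for $d<r$. In degree $r$ the only difference comes from a single walker jumping across $r$ holes, so $X_r=X_r^\circ+\eta V$. It follows that $X^p$ and $(X^\circ)^p$ agree in all degrees below $p+r-1$, and that they differ by $\eta w_1^{p-1}W(V)$ in that degree. Thus
\[X^p\equiv\eta w_1^{p-1}W(V)+(\text{terms of degree}>p+r-1).\]
We take the $m$-th power and extract the part of degree $m(p+r-1)$.

\emph{Case II.} Use the encoding that led to~\eqref{eq:words}, with special walkers $2,4,\dots,2m$. Give the gaps $2,4,\dots,2m$ the remainder $0$, and all other gaps the remainder $s-1$. Since $0<rs-c<s$, a step $c$ of walker $2i$ takes $r$ holes from gap $2i$ and adds $r$ holes to gap $2i+1$. So $Y_i=V^{(2i)}$. Comparing degrees gives $n=pm$, and the total displacement from $\bu$ to $\bv$ is $s(pm-m)+cm$.

A walk counted by $\widehat P_{pm}$ contains at least $pm$ non-zero individual jumps, each of size at least $s$. The displacement of a special walker is not divisible by $s$, so it makes a jump of size at least $c$. These bounds already account for the total displacement. Consequently, exactly one walker jumps at each instant, each special walker jumps once by $c$, and all other jumps equal $s$. So $\widehat P_{pm}$ is $w_s^{pm-m}w_c^m$ times~\eqref{eq:words}, and Lemma~\ref{lem:frob}(2) applies.
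\end{proof}

We now choose $C$ and $C'$. For an integer array $d=(d_{l,i})$ with $1\le l\le\nu$ and $1\le i\le m$, let
\begin{equation}\label{eq:theta}
\Theta_\nu(d)=\sum_{\sigma_1,\dots,\sigma_\nu\in\mathfrak S_m}\ \prod_l\sgn\sigma_l\ \prod_{j=1}^m\Big[\sum_ld_{l,\sigma_l(j)}=0\Big],
\end{equation}
where a bracket is $1$ if the statement in it holds and $0$ otherwise. By Proposition~\ref{prop:hard}, computing $\Theta_\nu(d)$ is \sharpP-hard. We may assume that the entries of each row are distinct and that all entries add up to $0$, for otherwise $\Theta_\nu(d)=0$. Set
\begin{gather*}
D=(r+2)m,\qquad\Gamma=m(\ell^2+2\ell D),\\
K=2r+2rmD+(\Gamma+1)\max|d_{l,i}|,\qquad M_0=(\nu+1)K+1.
\end{gather*}
Let $p>c_\nu(M_0+\Gamma)$ be good. Choose integers $R_l$ with $|R_l-p/\nu|\le2r$ whose sum is $p+2r-3$ in Case~I and $p+r-1$ in Case~II. For integers $1\le t\le\Gamma+1$ and $M_0\le M\le M_0+\Gamma$, put
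\[z_{l,i}=R_l+M\lambda_l+t\,d_{l,i}.\]
These numbers satisfy the hypotheses of Lemma~\ref{lem:types}.

Let $C$ consist of the sites $-z_{l,i}$ with $l\le\ell$, and let $C'$ consist of the sites $z_{l,i}$ with $l>\ell$. We call these sites \emph{far}, and we call $J=[0,D]$ the \emph{centre}. In Case~I we also add the central sites $ri$ to $C$ and $ri-r+2$ to $C'$, for $1\le i\le m$. In both cases, $C$ and $C'$ are disjoint sets of size $rm$, and $\|C'\|-\|C\|=m(p+r-1)$.

Writing $z\fall h=z(z-1)\cdots(z-h+1)$, define
\[
f_{x,y}(z_1,\dots,z_\nu)=\Delta(z_1,\dots,z_\ell)\,\Delta(z_{\ell+1},\dots,z_\nu)\prod_{l\le\ell}(z_l+D)\fall{D-x}\prod_{l>\ell}z_l\fall y.
\]
For $\tau\in\mathfrak S_m$ and $1\le j\le m$, let
\[
\begin{array}{lll}
x_j=r\tau(j)-1,&y_j=x_j-r+4&\text{in Case I},\\[2pt]
x_j=2\tau(j)+r-1+r(m-j),&y_j=x_j-r+2&\text{in Case II}.
\end{array}
\]
These numbers lie in $J$, and their sums over $j$ do not depend on $\tau$.

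\begin{lemma}\label{lem:Z}
For these $C$ and $C'$, the expression in Lemma~\ref{lem:lockcong} is congruent to an efficiently computable unit times
\[
Z(t,M)=\sum_{\tau,\sigma_1,\dots,\sigma_\nu}\prod_l\sgn\sigma_l\prod_{j=1}^m\Big[\sum_ld_{l,\sigma_l(j)}=0\Big]f_{x_j,y_j}\big(z_{1,\sigma_1(j)},\dots,z_{\nu,\sigma_\nu(j)}\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:frob}(1), each factor $W(Y)$ may be replaced by the part of $-\widetilde Y$ of degree $p+r-1$.

\emph{Case I.} The $j$-th factor contributes a term $-\omega_x(A_j,B_j)\psi_{B_j}^*\psi_{A_j}$ with $\|B_j\|-\|A_j\|=p+r-1$. All $rm$ holes of $C$ must be removed and all $rm$ holes of $C'$ created. Hence the $A_j$ partition $C$ and the $B_j$ partition $C'$. The absolute values of the far sites in $A_j\cup B_j$ add up to within $K$ of $p$. By Lemma~\ref{lem:types}, there is one of each type. As $\ell=r-1$, it follows that $A_j$ contains exactly one central site $ri$, and $B_j$ exactly one central site $ri'-r+2$.

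By~\eqref{eq:omega}, $\omega_x(A_j,B_j)\ne0$ requires $ri\le x\le ri'$. As $j$ varies, both $i$ and $i'$ run through $1,\dots,m$. So $i=i'=:\tau(j)$ and $x=r\tau(j)$. The factors of $\Delta(A_j)\Delta(B_j)$ that involve the central sites lower the arguments of the remaining factorials by one. Up to sign, the weight is therefore
\begin{equation}\label{eq:weight}
\frac{\Delta(z_1,\dots,z_\ell)\,\Delta(z_{\ell+1},\dots,z_\nu)}{\prod_{l\le\ell}(z_l+x_j)!\,\prod_{l>\ell}(z_l-y_j)!},
\end{equation}
where $z_l=z_{l,\sigma_l(j)}$ is the number of type $l$ used by the $j$-th factor.

\emph{Case II.} Conjugate~\eqref{eq:Vg} by means of Lemma~\ref{lem:conj}. The middle map becomes $\zeta(1-\Pi_{x+1})+\Pi_{x+1}+(1-\zeta)Q_{x+1}$. Thus a term of $\widetilde V^{(g)}$ does three things in turn. It removes $r$ holes at sites $\le x$. It sends some further holes, possibly none, from sites $\le x$ to sites $>x$. Finally it creates $r$ holes at sites $\ge x-r+2$. Both $x$ and $x-r+2$ lie in $J$. So no hole is ever created to the left of $J$, or removed to the right of $J$.

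Consider a contributing chain $C=C_0,C_1,\dots,C_m=C'$. Passing from $C_{j-1}$ to $C_j$ deletes a set $A_j$ of far sites of $C$, adds a set $B_j$ of far sites of $C'$, and may change the holes in $J$. The last change affects $\|\cdot\|$ by at most $rmD$. By Lemma~\ref{lem:types}, $A_j\cup B_j$ contains one site of each type. Hence $|A_j|=|B_j|=r$, and by induction no $C_j$ meets $J$.

It follows that the $r$ holes removed first are those of $A_j$, and that no further hole is sent across $x$. Exactly $h=r(m-j)$ holes remain on the left, so $x=x_j$. The $j$-th matrix element is therefore that of $-\omega_{x_j}(A_j,B_j)\psi_{B_j}^*\psi_{A_j}$, and the weight is again~\eqref{eq:weight}, up to sign.

\emph{Both cases.} The exact degree condition on the $j$-th factor now reads $t\sum_ld_{l,\sigma_l(j)}=0$. The weight~\eqref{eq:weight} equals $f_{x_j,y_j}$ divided by $\prod_{l\le\ell}(z_l+D)!\prod_{l>\ell}z_l!$. The product of these denominators over $j$ is a unit, and it is the same for all terms.

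It remains to check the signs. The explicit signs in~\eqref{eq:omega} have the same product for all terms, since $\sum_jx_j$ is fixed. The expressions $\Delta(A)\psi_A$ and $\Delta(B)\psi_B^*$ do not depend on the order in which the elements are listed, so we may list them by type. All operators $\psi$ and $\psi^*$ that occur have different indices and anticommute. Permuting those of type $l$ gives the sign $\sgn\sigma_l$. In Case~I the central operators are permuted in pairs, so $\tau$ contributes no sign. What is left is the sign of the term in which all permutations are the identity, and this is easy to compute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lock}]
The expression $Z(t,M)$ is a polynomial in $t$ and $M$, with integer coefficients and degree at most $\Gamma<p$. By Lemmas~\ref{lem:lockcong} and~\ref{lem:Z}, the counting problem gives its values modulo $p$ on a grid of $(\Gamma+1)^2$ points. This determines the polynomial modulo $p$.

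Now set $t=0$. Then $z_{l,i}=R_l+M\lambda_l$ no longer depends on $i$. The degree of $f_{x_j,y_j}$ in $M$ is $\ell(\ell-1+D-x_j+y_j)$, which does not depend on $j$ or $\tau$. The coefficient of the $m$-th multiple of this power of $M$ in $Z(0,M)$ is
\[
m!\,\Theta_\nu(d)\,\big(\Delta(\lambda_1,\dots,\lambda_\ell)\,\Delta(\lambda_{\ell+1},\dots,\lambda_\nu)\big)^m\prod_{l\le\ell}\lambda_l^{\sum_j(D-x_j)}\prod_{l>\ell}\lambda_l^{\sum_jy_j}.
\]
Apart from $\Theta_\nu(d)$, all factors are known units. So we obtain $\Theta_\nu(d)$ modulo $p$.

The lower bound on $p$ and the number of excluded primes are polynomial in the unary size of $d$, and $|\Theta_\nu(d)|\le(m!)^\nu$. By Chebyshev's estimates, polynomially many good primes of polynomial size suffice to recover $\Theta_\nu(d)$ from the Chinese remainder theorem. All instances of the counting problem that we used have polynomial size. Proposition~\ref{prop:hard} completes the proof.
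\end{proof}

\section{The random turns model}\label{sec:turns}

\begin{theorem}\label{thm:turns}
Let $S$ be finite. In both types, the counting problem for the random turns model is solvable in polynomial time if $S\subseteq\{-q,0,q\}$ for some $q$. Otherwise it is \sharpP-hard.
\end{theorem}

\begin{proof}
The first part is contained in Proposition~\ref{prop:easy}. For the second we work in type $A$. After a reflection we may assume that $s=\max_{j\in S}|j|$ belongs to $S$. Let $c$ be the largest element of $S\setminus\{-s,0,s\}$, so that $0<|c|<s$. We reduce from the computation of
\begin{equation}\label{eq:theta3}
\Theta(\alpha,\beta,\kappa)=\sum_{\sigma,\pi\in\mathfrak S_m}\sgn(\sigma\pi)\prod_{j=1}^m[\alpha_{\sigma(j)}+\beta_{\pi(j)}=\kappa_j],
\end{equation}
which is \sharpP-hard by Proposition~\ref{prop:hard}. We may assume that $m\ge2$, that the $\alpha_i$ are distinct, that the $\beta_i$ are distinct, and that $\sum\alpha_i+\sum\beta_i=\sum\kappa_i$.

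\emph{The end points.} Put $g_i=3mi$, $\mu_i=g_i+3(m-i)$, $D=3m^2+3m$ and $J=[0,D]$. Let $\Gamma=2m^2+m(2D+1)$, and let $t$ be one of the first $\Gamma+1$ positive multiples of $D+1$. Take $\nu=3$ and
\[K=10mD+(\Gamma+1)(D+1)\max_i\{|\alpha_i|,|\beta_i|,|\kappa_i|\},\qquad M=4K+1.\]
Let $p>c_3M$ be a prime. Choose integers $R_1,R_2,R_3$ within distance $1$ of $p/3$ and with sum $p$, and set
\begin{gather*}
z_{1,i}=R_1+M\lambda_1+\mu_i-t\kappa_i,\\
z_{2,i}=R_2+M\lambda_2+t\alpha_i,\qquad z_{3,i}=R_3+M\lambda_3+t\beta_i.
\end{gather*}
These numbers are distinct and satisfy the hypotheses of Lemma~\ref{lem:types}. Let $C$ consist of the sites $-z_{1,i}$, and $C'$ of the sites $z_{2,i}$ and $z_{3,i}$.

We use the encoding that led to~\eqref{eq:words}, with all remainders equal to $s-1$. The special walkers are the walkers $g_i-1$ if $c>0$, and the walkers $g_i$ if $c<0$. The $i$-th special step widens gap $g_i$ by $|c|$, which adds one hole to it. It narrows a neighbouring gap by $|c|$, which does not change its number of holes. So $Y_i=E^{(g_i)}$. We have $\|C'\|-\|C\|=pm+\sum\mu_i$, while the operators $E^{(g_i)}$ have total degree $\sum g_i+\binom{2m}2-\binom m2=\sum\mu_i+m$. Hence $n=pm$.

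The total displacement is $s(pm-m)+cm$. Every step is at most $s$. Each special walker needs a step that is not divisible by $s$, and such a step is at most $c$. So every walk of length $pm$ from $\bu$ to $\bv$ is one of those counted by~\eqref{eq:words}. By Lemma~\ref{lem:frob}(2),
\begin{equation}\label{eq:turnscong}
\frac{P^+_{pm}(\bu\to\bv)}{w_s^{pm-m}w_c^m}\equiv\sum_\tau\bra{C'}W(E^{(g_{\tau(m)})})\cdots W(E^{(g_{\tau(1)})})\ket C.
\end{equation}

\emph{The contributing chains.} Apply Lemma~\ref{lem:frob}(1). In~\eqref{eq:Eg}, conjugation replaces $\ket x$ by $\xi_x=e^{-N}\ket x$, and it replaces the map inside $\Lambda$ by
\[\zeta(1-\Pi_{x-1})+N\Pi_x-\zeta Q_{x-1}+NQ_x.\]
Here $x-1$ and $x$ lie in $J$. So no hole is created to the left of $J$, and every hole to the right of $J$ is shifted by exactly one site.

Consider a contributing chain $C=C_0,\dots,C_m=C'$. Its $j$-th link deletes a set $A_j\subseteq C$ and produces a set $B_j$ of new holes to the right of $J$. The latter become elements of $C'$ after $m-j$ further shifts. The degree condition is
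\begin{equation}\label{eq:degree}
\|C_j\|-\|C_{j-1}\|=p-1+g_{\tau(j)}+(m+j-1).
\end{equation}
It shows that the numbers $z_{l,i}$ belonging to $A_j$ and $B_j$ add up to within $10mD$ of $p$. By Lemma~\ref{lem:types}, we have $A_j=\{a\}$ and $B_j=\{b,b'\}$ with
\[a=-z_{1,i},\qquad b=z_{2,\sigma(j)}-(m-j),\qquad b'=z_{3,\pi(j)}-(m-j).\]
Each link adds one hole in total, so by induction no $C_j$ meets $J$. Put $x=g_{\tau(j)}+m-j$. Since $2(j-1)$ holes are shifted, \eqref{eq:degree} becomes $b+b'-a-x=p$. This is the equation
\[t(\alpha_{\sigma(j)}+\beta_{\pi(j)}-\kappa_i)=g_{\tau(j)}+3(m-j)-\mu_i.\]
The right hand side is at most $D<t$ in absolute value, so both sides vanish. Thus $m(\tau(j)-i)=j-i$, which forces $i=j=\tau(j)$. We are left with the condition $\alpha_{\sigma(j)}+\beta_{\pi(j)}=\kappa_j$.

\emph{The weights.} In the $j$-th link, $m-j$ holes stay on the left, each with a factor $\zeta$. The hole $a$ is moved either by the term $NQ$, and then $h=m-j$, or by the term $-\zeta Q$, and then $h=m-j+1$. So, apart from the shift, the link acts as $\psi_a$ followed by left multiplication with
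\[(-1)^{m-j}\big(\xi_x\wedge NQ_x\ket a+\xi_{x+1}\wedge Q_x\ket a\big).\]
By Lemma~\ref{lem:conj}, the coefficient of $\ket b\wedge\ket{b'}$ in this expression is
\[
\frac{(-1)^{m-j+b+b'-1}\,(F(b,b')-F(b',b))}{(x-a-1)!\,(b-x)!\,(b'-x)!},\qquad F(b,b')=\frac{b'-x}{b'-a-1}+\frac{b-x}{b'-a}.
\]
A short calculation gives
\[
F(b,b')-F(b',b)=(b-b')\left(\frac{a-x+1}{(b-a-1)(b'-a-1)}+\frac{b+b'-a-x}{(b-a)(b'-a)}\right).
\]
The last fraction vanishes modulo $p$. The coefficient is therefore congruent to
\begin{equation}\label{eq:emit}
\frac{(-1)^{m-j+b+b'}\,(b-b')}{(x-a-2)!\,(b-x)!\,(b'-x)!\,(b-a-1)(b'-a-1)}.
\end{equation}

The product over $j$ of the signs in~\eqref{eq:emit} is the same for all chains, and so is the product of the factors $(x-a-2)!$. The shifts preserve the order of the holes, so reordering the created holes contributes $\sgn(\sigma\pi)$ times a fixed sign. Put $y_j=g_j+2(m-j)$ and $h_j=z_{1,j}-m+j-1$. Then~\eqref{eq:turnscong} is congruent to a computable unit times
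\[
Z(t)=\sum_{\sigma,\pi}\sgn(\sigma\pi)\prod_{j=1}^m[\alpha_{\sigma(j)}+\beta_{\pi(j)}=\kappa_j]\,\frac{(z_{2,\sigma(j)}-z_{3,\pi(j)})\,z_{2,\sigma(j)}\fall{y_j}\,z_{3,\pi(j)}\fall{y_j}}{(z_{2,\sigma(j)}+h_j)(z_{3,\pi(j)}+h_j)}.
\]

\emph{Interpolation.} After multiplication by $\prod_{i,j}(z_{2,i}+h_j)(z_{3,i}+h_j)$, the function $Z(t)$ becomes a polynomial in $t$ of degree at most $\Gamma$. We know its values modulo $p$ at $\Gamma+1$ distinct residues, and hence also at $t=0$. At that point $z_{2,i}$ and $z_{3,i}$ do not depend on $i$. All linear factors that occur are non-zero integers of absolute value less than $p$. So the value is $\Theta(\alpha,\beta,\kappa)$ times a known unit. As in Section~\ref{sec:lock}, the Chinese remainder theorem finishes the proof.
\end{proof}

\begin{example}
Formula~\eqref{eq:emit} can be checked by hand for $p=5$. Start with one hole at $a=-2$, apply $E^{(0)}$ once and $H$ four times in any order, and end with holes at $1$ and $2$. There are $7$ ways to do this. With $x=0$ and $j=m$, the expression~\eqref{eq:emit} equals $1/12$. Indeed $7\equiv-1/12\pmod5$, as Lemma~\ref{lem:frob}(1) requires.
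\end{example}

\section{Applications}\label{sec:appl}

If $S$ is finite and all its weights equal $1$, the counting problem lies in \sharpP. The hard cases are then \sharpP-complete.

\subsection{Symmetric steps in type $B$}
The step set in $\Z^k$ is invariant under the Weyl group of type $B$ when $S=-S$. The reflectable step sets of Grabiner and Magyar~\cite{GM} come from $S=\{\pm q\}$ in either model, with the possible addition of idle steps in the random turns model. Theorems~\ref{thm:lock} and~\ref{thm:turns} give the converse.

\begin{corollary}
Let $S=-S\ne\{0\}$ be finite, with unit weights. In both models, counting the walks in $0<x_1<\dots<x_k$ is \sharpP-complete unless the steps are reflectable. In particular, it is \sharpP-complete to count families of pairwise non-touching and non-crossing Motzkin paths with prescribed end points.
\end{corollary}

\subsection{Walkers observed at intervals}
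The composite steps of~\cite{Fe} are sequences of reflectable steps. They can be handled by the reflection principle when the order is enforced after every atomic step. This condition cannot be dropped.

\begin{corollary}
In the lock step model of type $A$, the counting problem is \sharpP-hard for $\varphi(z)=(z+1/z)^q$ and for $\varphi(z)=(1-z)^{-q}$ with an integer $q\ge2$, and also for $\varphi(z)=e^z$.
\end{corollary}

None of these functions has the form~\eqref{eq:moebius}. The first describes ordinary vicious walkers that are required to be in order only at every $q$-th instant. The last describes, up to normalisation, independent Poisson processes that are required to be in order at integer times.

\subsection{Reverse plane partitions}
Let $S=\{0,1,\dots,q\}$, with unit weights. After a translation, the numbers $x_j-j$ are the row lengths of a Young diagram. A lock step walk is then a chain of diagrams in which each row grows by at most $q$ cells at a time. We label each cell by the time at which it appears.

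\begin{corollary}
Fix $2\le q<\infty$. Given a skew diagram and $n$ in unary, it is \sharpP-complete to count the reverse plane partitions of that shape with entries in $\{1,\dots,n\}$ in which no entry occurs more than $q$ times in a row.
\end{corollary}

Both extreme cases are determinants. For $q=1$ one has the dual Jacobi--Trudi identity, and for $q=\infty$ the formula of Kreweras~\cite{Kr}.

\begin{remark}
Our reductions need control of both end points. They do not decide the complexity of counting walks with a free end point. Nor do they cover Weyl group invariant step sets other than those of the two models considered here.
\end{remark}

\appendix
\section{Products of alternants}\label{app}

The number $\Theta(\alpha,\beta,\kappa)$ in~\eqref{eq:theta3} is the coefficient of $z_1^{\kappa_1}\cdots z_m^{\kappa_m}$ in $\det(z_j^{\alpha_i})\det(z_j^{\beta_i})$. Similarly, $\Theta_\nu(d)$ in~\eqref{eq:theta} is the constant term of a product of $\nu$ alternants. The following reduction is in the style of~\cite{GJ}.

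\begin{proposition}\label{prop:hard}
For unary input, computing $\Theta(\alpha,\beta,\kappa)$ is \sharpP-hard. The same holds for $\Theta_\nu(d)$, for every fixed even $\nu\ge4$.
\end{proposition}

\begin{proof}
By Valiant's theorem~\cite{Va}, it is \sharpP-hard to count the perfect matchings of a bipartite graph. Let the graph have two vertex classes, each numbered $1,\dots,n$, no isolated vertices, and edges numbered $1,\dots,L$. Put $m=2L$. If edge $e$ joins $u$ in the first class to $v$ in the second, let
\begin{align*}
\alpha_{2e-1}&=8ne+u,&\alpha_{2e}&=8ne+2n+v,\\
\beta_{2e-1}&=-8ne,&\beta_{2e}&=-8ne+n.
\end{align*}
For each $u$, the list $\kappa$ contains $u$ once and $n+u$ exactly $\deg u-1$ times. For each $v$, it contains $3n+v$ once and $2n+v$ exactly $\deg v-1$ times. It has $2L$ entries, all in $[1,4n]$.

A sum $\alpha_i+\beta_j$ lies in $[1,4n]$ only if $i$ and $j$ belong to the same edge. Each edge is therefore paired in one of two ways: \emph{straight}, with sums $u$ and $3n+v$, or \emph{crossed}, with sums $n+u$ and $2n+v$. The sums form the multiset $\kappa$ exactly when the straight edges form a perfect matching. There are then $L-n$ crossed edges, so $\sgn(\sigma\pi)=(-1)^{L-n}$. Equal entries of $\kappa$ can be permuted freely. Hence $\Theta(\alpha,\beta,\kappa)$ is the number of perfect matchings times $(-1)^{L-n}\prod_x(\deg x-1)!$, where $x$ runs over all vertices.

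For $\Theta_\nu$, take the rows
\[d_{1,i}=\alpha_i,\qquad d_{2,i}=\beta_i,\qquad d_{3,i}=-\kappa_i-B_2i,\qquad d_{4,i}=B_2i,\]
and $d_{2l-1,i}=-B_li$, $d_{2l,i}=B_li$ for $3\le l\le\nu/2$. Choose $B_2>\max|\alpha_i|+\max|\beta_i|+\max|\kappa_i|$, and each further $B_l$ larger than the sum of the maximal absolute values in the preceding rows. Since $\nu$ is fixed, all entries have polynomial size. The conditions in~\eqref{eq:theta} force $\sigma_{2l-1}=\sigma_{2l}$ for all $l\ge2$. It follows that $\Theta_\nu(d)=(m!)^{\nu/2-1}\,\Theta(\alpha,\beta,\kappa)$.
\end{proof}

\end{document}
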